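\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\usepackage{thmtools, thm-restate}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\RR{\mathbb{R}}
\newcommand\fr{\mathrm{fr}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Td}{Td}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{fact}{Fact}
\newtheorem*{problem}{Problem}

\title{Six-manifolds that embed in nine-dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed simply connected $6$--manifolds embed smoothly in $\RR^9$, the case missing from Wall's embedding theorems of 1966. They are the ones carrying a spin$^c$ structure whose $\hat A$ genus vanishes and whose first Pontryagin class satisfies an explicit divisibility condition. For instance, the homotopy complex projective $3$--space with $p_1=(4+24k)x^2$ embeds if and only if $1+6k$ is a square.
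\end{abstract}

\maketitle

\section{Introduction}
Every closed smooth $n$--manifold embeds in $\RR^{2n}$, and it is a classical problem to find the smallest Euclidean space containing a given one. Haefliger \cite{Haefliger} reduced the existence of a smooth embedding in $\RR^m$ to homotopy theory when $2m\ge 3(n+1)$. For $6$--manifolds this range ends at $m=11$. Below it, one has the following consequence of Wall's classification \cite[Theorems 12 and 13]{Wall66}.

\begin{fact}[Wall]
A closed simply connected spin $6$--manifold with torsion-free homology always embeds smoothly in $\RR^{10}$. It embeds smoothly in $\RR^8$ if and only if its first Pontryagin class is zero.
\end{fact}

This leaves out codimension three.

\begin{problem}
Which closed simply connected $6$--manifolds embed smoothly in $\RR^9$?
\end{problem}

The corresponding question for $4$--manifolds in $\RR^7$ was answered by Bo\'echat and Haefliger \cite{BH}. To our knowledge the problem above has remained open, even for the manifolds considered by Wall; see Skopenkov's survey \cite{Skopenkov}, which points to the obstruction $W_3$. We solve it for all closed $6$--manifolds with trivial first homology, spin or not, and with arbitrary torsion.

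Let $M$ be such a manifold, with an orientation. Call $\alpha\in H^2(M;\ZZ)$ \textit{characteristic} if it reduces to $w_2(M)$ modulo $2$. A characteristic class has three invariants. The first is its divisibility $d(\alpha)$, the largest integer dividing $\alpha$ in the free abelian group $H^2(M;\ZZ)$; we put $d(0)=0$. The second is the $\hat A$ genus
\begin{equation}\label{ahat}
\hat A(M,\alpha)=\int_M e^{\alpha/2}\hat A=\frac{1}{48}\int_M(\alpha^3-p_1\alpha).
\end{equation}
The third is the spin Pontryagin class $q(M,\alpha)\in H^4(M;\ZZ)$ of $TM\oplus L$, where $L$ is the complex line bundle with $c_1(L)=\alpha$. In the absence of $2$--torsion it is simply $\frac12(p_1+\alpha^2)$.

\begin{restatable}{theorem}{criterion}\label{criterion}
Let $M$ be a closed connected smooth $6$--manifold with $H_1(M;\ZZ)=0$. Then $M$ embeds smoothly in $\RR^9$ if and only if it has a characteristic class $\alpha$ such that
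\begin{enumerate}[(i)]
\item $\hat A(M,\alpha)=0$, and
\item $q(M,\alpha)\in 2d(\alpha)\cdot H^4(M;\ZZ)$.
\end{enumerate}
\end{restatable}

Modulo $2$ the class $q(M,\alpha)$ equals $w_4+w_2^2$, which is the fourth Wu class and hence zero. So (ii) is automatic when $\alpha$ is primitive.

An embedding in codimension three singles out a characteristic class, its \textit{Bo\'echat--Haefliger class}, whose definition is recalled in Section \ref{sec2}. Theorem \ref{criterion} comes from determining the classes that arise in this way.

\begin{restatable}{theorem}{realization}\label{realization}
Let $M$ be a closed connected oriented smooth $6$--manifold with $H_1(M;\ZZ)=0$. A characteristic class $\alpha$ is the Bo\'echat--Haefliger class of a smooth embedding $M\subset S^9$ if and only if it satisfies (i) and (ii).
\end{restatable}

Here are three applications. Recall from \cite{Wall66} that the smooth manifolds homotopy equivalent to $\CC\PP^3$ form a sequence $X_k$, $k\in\ZZ$, with $p_1(X_k)=(4+24k)x^2$ for a generator $x$ of $H^2$.

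\begin{theorem}\label{projective}
The manifold $X_k$ embeds smoothly in $\RR^9$ if and only if $1+6k$ is a square.
\end{theorem}

\begin{theorem}\label{threefolds}
The only smooth complete intersections of complex dimension three that embed smoothly in $\RR^9$ are $\CC\PP^3$ and the quadric. However, the blow-up of a smooth quartic threefold at a point does embed.
\end{theorem}

\begin{theorem}\label{cubic}
Let $F$ be an integral cubic form in $b$ variables and let $w\in(\ZZ/2)^b$ be nonzero. There is a closed simply connected smooth $6$--manifold with $H^2=\ZZ^b$, cubic form $48F$, $p_1=0$ and $w_2=w$. It embeds smoothly in $\RR^9$ if and only if $F$ has an integral zero congruent to $w$ modulo $2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{projective}]
The characteristic classes are $\alpha=2tx$. As $p_1\neq0$, condition (ii) fails for $t=0$. For $t\ne 0$ condition (i) says $t^2=1+6k$. When it holds, $q(X_k,\alpha)=4t^2x^2$ is divisible by $2d(\alpha)=4|t|$.
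\end{proof}

\begin{proof}[Proof of Theorem \ref{threefolds}]
A complete intersection of degrees $m_1,\dots,m_r\ge2$ is simply connected, its $H^2$ is generated by the hyperplane class $h$, and $p_1=\rho h^2$ with $\rho=4+r-\sum m_i^2$. For $\CC\PP^3$ take $\alpha=2h$, and for the quadric take $\alpha=h$. In all other cases $\rho<0$. Then (i) forces $\alpha=0$, and (ii) fails.

On a complex threefold the identity $\Td=e^{c_1/2}\hat A$ and the Riemann--Roch theorem \cite{Hirzebruch} give $\hat A(M,c_1+2c_1(L))=\chi(M,L)$. Let $M$ be the blown-up quartic and $D$ its exceptional divisor. Then $\chi(M,\mathcal O(-D))=\chi(\mathcal O_M)-\chi(\mathcal O_D)=0$, and $\alpha=c_1-2D=h-4D$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cubic}]
By Jupp's theorem \cite{Jupp}, a symmetric trilinear form $\mu$, a linear form $p$ and a mod $2$ class $w$ on $\ZZ^b$ are the cup product, $p_1$ and $w_2$ of a closed simply connected smooth $6$--manifold, provided $\mu(v,v,v)\equiv p(v)$ modulo $48$ for all lifts $v$ of $w$. This gives the manifold. Condition (i) reads $F(\alpha)=0$. A zero congruent to $w$ has odd divisibility, and dividing by it gives a primitive zero which is still congruent to $w$.
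\end{proof}

Thus the embedding problem contains the problem of deciding whether a cubic hypersurface has a rational point. In particular it obeys no local--global principle. For Selmer's form $F=3x^3+4y^3+5z^3$ \cite{Selmer} and $w=(1,0,1)$, equation (i) has a primitive characteristic solution over every $\ZZ_p$ and a nonzero solution over $\RR$, yet the manifold does not embed.

The hypothesis $H_1(M;\ZZ)=0$ is used in the surgery argument below, and we make no claim without it.

The necessity of (i) and (ii) is an application of Massey's method \cite{Massey} of comparing the cohomology rings of the normal sphere bundle and of the complement. The main point of this paper is sufficiency. We construct the complement by surgery, in the spirit of Levine \cite{Levine} and Browder \cite{Browder} and of the work of Crowley and Skopenkov \cite{CS} on $4$--manifolds in $\RR^7$. This is done in Section \ref{sec2}, and leaves one obstruction in a framed bordism group. We never compute that group. Instead we show in Section \ref{sec3}, using the integrality of the $\hat A$ genus, that at each prime $M$ is bordant to a multiple of a single embedded example, up to two errors of order two. In Section \ref{sec4} we remove these errors and prove Theorems \ref{realization} and \ref{criterion}.

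\section{Relation between embeddings and the $\hat A$ genus}\label{sec2}
We first fix notation. Manifolds and embeddings are smooth, and (co)homology has integer coefficients unless stated otherwise. Pullbacks along bundle projections are suppressed. In this section $M$ is a closed connected oriented $6$--manifold with $H_1(M)=0$. Thus $H^2(M)=\mathrm{Hom}(H_2(M),\ZZ)$ and $H^5(M;\ZZ/2)=0$.

The spin Pontryagin class $q$ is the generator of $H^4(BSpin)$ with $2q=p_1$. It is additive and reduces to $w_4$. A spin bundle over a complex of dimension at most $7$ is stably trivial if and only if $q=0$.

Let $E$ be a complex vector bundle of rank two. We write $\nu_E$ for the oriented real bundle of rank three associated to $E$ by $U(2)\to SO(3)$. It has $w_2(\nu_E)\equiv c_1(E)$ and $p_1(\nu_E)=c_1(E)^2-4c_2(E)$, and its sphere bundle is the projective bundle $P(E)$. Let $\omega\in H^2(P(E))$ be the first Chern class of the tautological quotient line bundle, and let $e$ be the Euler class of the vertical tangent bundle. Then $H^*(P(E))$ is free over the cohomology of the base on $1$ and $\omega$, and
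\begin{equation}\label{relation}
e=2\omega-c_1(E),\qquad \omega^2=c_1(E)\,\omega-c_2(E).
\end{equation}

\begin{lemma}\label{bundle}
Let $E$ be a rank two bundle over $M$ such that $\alpha=c_1(E)$ is characteristic. Then $TM\oplus\nu_E$ is stably trivial if and only if $q(M,\alpha)=2c_2(E)$. In that case
\[
\int_{P(E)}\omega^4=\int_M\big(\alpha^3-2\alpha c_2(E)\big)=24\,\hat A(M,\alpha).
\]
\end{lemma}
\begin{proof}
The virtual bundle $\nu_E-\det E$ is spin and has $p_1=-4c_2(E)$. Since $H^4(BU(2))$ is torsion-free, its spin Pontryagin class is $-2c_2(E)$. Hence $q(TM\oplus\nu_E)=q(M,\alpha)-2c_2(E)$, which proves the first assertion. By \eqref{relation} the coefficient of $\omega$ in $\omega^4$ is $\alpha^3-2\alpha c_2(E)$. Now substitute $4c_2(E)=p_1+\alpha^2$, which holds rationally.
\end{proof}

Suppose $M\subset S^9$. Let $\nu$ be the oriented normal bundle, $W$ the complement of an open tubular neighborhood, and $P=\partial W$ the sphere bundle of $\nu$. By Alexander duality $H^2(W)\cong\ZZ$ has a generator $\omega_W$ of degree one on the fibers of $P$. The class $2\omega_W-e$ on $P$ vanishes on the fibers, so by the Leray--Hirsch theorem
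\[
2\omega_W-e=\alpha
\]
for a unique $\alpha\in H^2(M)$. This is the \textit{Bo\'echat--Haefliger class} of the embedding. It is characteristic because $e\equiv w_2(\nu)=w_2(M)$. The same definition applies to a simply connected $4$--manifold in $S^7$.

\begin{lemma}\label{necessity}
Let $M\subset S^9$ have Bo\'echat--Haefliger class $\alpha=da$, where $d\ge0$ and $a\in H^2(M)$. Then $\nu=\nu_E$ for a bundle $E$ with $c_1(E)=\alpha$ and $\omega=\omega_W|_P$. Moreover
\[
\hat A(M,\alpha)=0,\qquad \omega_W^2\in dH^4(W),\qquad c_2(E)\in dH^4(M).
\]
\end{lemma}
\begin{proof}
Since $U(2)=Spin^c(3)$ and $\alpha$ lifts $w_2(\nu)$, we have $\nu=\nu_E$ with $c_1(E)=\alpha$. By \eqref{relation} $2\omega=2\omega_W|_P$, and $H^2(P)$ is torsion-free. So $\omega=\omega_W|_P$.

Alexander duality gives $H^8(W)=0$. Hence $\omega^4=0$, and $\hat A(M,\alpha)=0$ by Lemma \ref{bundle}. The Mayer--Vietoris sequence gives $H^4(P)=H^4(M)\oplus H^4(W)$, so taking the coefficient of $\omega$ is an isomorphism $H^4(W)\to H^2(M)$. It sends $\omega_W^2$ to $da$. Therefore $\omega_W^2$ is divisible by $d$. Restricting to $P$ and using \eqref{relation}, we see that $c_2(E)$ is divisible by $d$ as well.
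\end{proof}

For $d\ge0$ let $B_d$ be the homotopy fiber of the map $K(\ZZ,2)\to K(\ZZ/d,4)$ given by the square of the fundamental class; here $\ZZ/0=\ZZ$. Its homotopy groups are $\pi_2=\ZZ$ and $\pi_3=\ZZ/d$, and vanish in all other degrees. A degree two class on a space lifts to $B_d$ if and only if its square is divisible by $d$. The lift is unique up to homotopy if the space has $H^3(-;\ZZ/d)=0$.

A stable framing of $TM\oplus\nu_E$ gives a stable framing of the disk bundle $D(\nu_E)$, and so of its boundary $P(E)$. Together with a lift of $\omega$ to $B_d$, it defines a class $[P(E)]$ in the framed bordism group $\Omega_8^{\fr}(B_d)$.

\begin{proposition}\label{surgery}
Let $E$ be a rank two bundle over $M$, and put $\alpha=c_1(E)$ and $d=d(\alpha)$. Suppose $[P(E)]=0$ in $\Omega^{\fr}_8(B_d)$ for some stable framing of $TM\oplus\nu_E$ and some lift of $\omega$. Then $M$ embeds in $S^9$ with Bo\'echat--Haefliger class $\alpha$.
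\end{proposition}
\begin{proof}
Let $W\to B_d$ be a framed null-bordism, and denote the extension of $\omega$ to $W$ again by $\omega$. By framed surgery below the middle dimension in the interior of $W$ \cite[Theorem 1.2]{WallBook}, we may assume:
\begin{itemize}
\item[$(*)$] the closed $9$--manifold $X=D(\nu_E)\cup W$ is stably parallelizable, and $W\to B_d$ is an isomorphism on $\pi_i$ for $i\le3$.
\end{itemize}
We claim $(*)$ implies that $X$ is $3$--connected and that $\pi_4(W)\to H_4(X)$ is onto.

As $W$ is simply connected with $\pi_2(W)=\ZZ$, Whitehead's exact sequence \cite{Whitehead} takes the form
\[
\pi_4(W)\longrightarrow H_4(W)\xrightarrow{\ \omega^2\ }\ZZ\longrightarrow\pi_3(W)\longrightarrow H_3(W)\longrightarrow0.
\]
Here $\ZZ=H_4(K(\ZZ,2))$, and the map $\ZZ\to\pi_3(W)=\ZZ/d$ is the first $k$--invariant, which is reduction modulo $d$. So $H_3(W)=0$, the values of $\omega^2$ on $H_4(W)$ lie in $d\ZZ$, and a class in $H_4(W)$ on which $\omega^2$ vanishes is spherical.

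Since $\pi_1(P(E))=\pi_1(M)$, van Kampen's theorem shows $X$ is simply connected. The Thom isomorphism gives $H_i(X,W)=H_{i-3}(M)$. The boundary map $H_3(X,W)\to H_2(W)$ sends a generator to a fiber of $P(E)$, on which $\omega$ has degree one, so it is an isomorphism. Hence $H_2(X)=H_3(X)=0$. Next we have the exact sequence
\[
H_2(M)\xrightarrow{\ \tau\ }H_4(W)\longrightarrow H_4(X)\longrightarrow H_1(M)=0,
\]
where $\tau$ takes a cycle to its preimage in $P(E)$, up to sign. By \eqref{relation} $\langle\omega^2,\tau z\rangle=\pm\langle\alpha,z\rangle$, and these numbers fill out $d\ZZ$ because $d=d(\alpha)$. So every class in $H_4(X)$ has a preimage in $H_4(W)$ on which $\omega^2$ vanishes. This proves the claim.

Kervaire and Milnor \cite[\S\S5--6]{KM} turn a $3$--connected stably parallelizable closed $9$--manifold into a homotopy sphere by finitely many surgeries on $4$--spheres. At each step their argument prescribes only the homology class of the sphere; the trivialization of its normal bundle is then chosen to preserve stable parallelizability. By the claim and general position, we may take the sphere in the interior of $W$. Such a surgery does not change $\pi_i(W)$ for $i\le3$. The map to $B_d$ extends over the new $D^5\times S^4$ because $\pi_i(B_d)=0$ for $i\ge4$. So $(*)$ is preserved, and we can continue until $X$ is a homotopy sphere.

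By the $h$--cobordism theorem, the complement in $X$ of a small open disk in $W$ is diffeomorphic to $D^9$. This embeds $D(\nu_E)$ in $S^9$, and we may take the embedding to preserve orientation. The class $\omega$ extends over the complement, so the Bo\'echat--Haefliger class is $2\omega-e=\alpha$.
\end{proof}

\section{Bordism of normal sphere bundles}\label{sec3}
Let $Y$ be a connected finite complex with a rank two complex bundle $E$. We write $\Omega(Y)$ for the bordism group of closed oriented $6$--manifolds $M$ with a map $f\colon M\to Y$ and a stable framing of $TM\oplus f^*\nu_E$. Thus $\Omega(Y)=\pi_6(T)$, where $T$ is the Thom spectrum of $\nu_E$ with its Thom class in degree zero.

We call an element of $\Omega(Y)$ \textit{framed} if it comes from $\Omega(\mathrm{pt})=\Omega_6^{\fr}=\ZZ/2$. Since $\pi_5(SO)=\pi_6(SO)=0$, every map $S^6\to Y$ admits exactly one framing as above. This gives a homomorphism $\pi_6(Y)\to\Omega(Y)$, and we call the elements of its image \textit{spherical}.

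We now choose $Y$. Fix $d\ge1$, and form the $S^4$--bundle over $\CC\PP^\infty$ obtained by compactifying each fiber of $\mathcal O(d)\oplus\CC$ by one point. It has the homotopy type of a complex with cells in even dimensions only. Let $Y'_d$ be the $6$--skeleton. Its cohomology has the basis
\[
1;\quad a;\quad a^2,\ \gamma;\quad a^3,\ a\gamma,
\]
where $a$ is the generator of $H^2(\CC\PP^\infty)$ and $\gamma$ is the Thom class. Modulo $2$ we have $\Sq^2\gamma=da\gamma$.

Each of the maps
\[
(a,\gamma)\colon Y_d'\to K(\ZZ,2)\times K(\ZZ,4),\qquad (c_1,c_2)\colon BU(2)\to K(\ZZ,2)\times K(\ZZ,4)
\]
has a $4$--connected homotopy fiber with $\pi_5=\ZZ/2$. The first $k$--invariant generates the kernel of the induced map on $H^6(-;\ZZ/2)$. So the two $k$--invariants are
\begin{equation}\label{kinv}
\Sq^2\gamma+da\gamma\qquad\text{and}\qquad\Sq^2c_2+c_1c_2 .
\end{equation}
Over a complex of dimension at most $6$ these are the only obstructions to lifting. In particular $Y'_d$ carries a rank two bundle with $c_1=da$ and $c_2=d\gamma$. Put
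\[
Y_d=Y'_d\vee S^6,
\]
and extend this bundle to a bundle $E_d$ over $Y_d$ by the nonzero element of $\pi_6(BU(2))=\ZZ/2$.

\begin{lemma}\label{classify}
Let $K$ be a complex of dimension at most $6$. Let $a'\in H^2(K)$ and $\gamma'\in H^4(K)$ satisfy $\Sq^2\gamma'=da'\gamma'$ modulo $2$. Then there is a map $f\colon K\to Y_d$ with $f^*a=a'$ and $f^*\gamma=\gamma'$. If $H^5(K;\ZZ/2)=0$ and $E$ is a rank two bundle over $K$ with $c_1=da'$ and $c_2=d\gamma'$, then we can also arrange $f^*E_d\cong E$.
\end{lemma}
\begin{proof}
The map exists by \eqref{kinv}. The bundles $f^*E_d$ and $E$ have the same Chern classes, so the primary difference of their classifying maps lies in $H^5(K;\ZZ/2)$. When this group is zero, the two maps may be assumed to agree on the $5$--skeleton. They then differ on each $6$--cell by an element of $\pi_6(BU(2))$. As $\pi_6(Y_d)\to\pi_6(BU(2))$ is onto, we can remove the difference by changing $f$ on the $6$--cells.
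\end{proof}

The space $P(E_d)$ has free cohomology concentrated in even degrees, and on it $\omega^2=d(a\omega-\gamma)$. So $\omega$ has a unique lift $P(E_d)\to B_d$, and we obtain a homomorphism
\[
\Phi_d\colon\Omega(Y_d)\longrightarrow\Omega_8^{\fr}(B_d),\qquad [M,f]\longmapsto[P(f^*E_d)].
\]
Its value on a spherical element depends only on the bundle induced over $S^6$, since the framing and the lift are unique. For the trivial bundle the value is zero, because $S^6\times S^2$ bounds $D^7\times S^2$. Let $\theta_d$ be the value for the nontrivial bundle. Then $2\theta_d=0$, and $\Phi_d$ maps the spherical elements onto $\{0,\theta_d\}$.

\begin{lemma}\label{kernel}
If $x=[M,f]\in\Omega(Y_d)$ has $\int_Ma^3=\int_Ma\gamma=0$, then $x$ is the sum of a spherical element and a framed element.
\end{lemma}
\begin{proof}
After subtracting a multiple of the wedge summand $S^6$, we may assume $f_*[M]=0$ in $H_6(Y_d)$. Consider the Atiyah--Hirzebruch spectral sequence $E^2_{i,j}=H_i(Y_d;\pi_j^s)\Rightarrow\pi_{i+j}(T)$. Since $\pi^s_4=0$, the only terms of total degree $6$ besides $E^2_{6,0}$ are $E^2_{4,2}=H_4(Y_d;\ZZ/2)$ and $E^2_{0,6}$. The differentials $E^2_{6,1}\to E^2_{4,2}\to E^2_{2,3}$ are given by the dual of the operation $u\mapsto\Sq^2u+dau$, followed by multiplication by $\eta$ on the coefficients. This multiplication is injective on $\pi_1^s$ and on $\pi_2^s$.

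If $d$ is even, the operation sends $a$ to $a^2$. If $d$ is odd, it sends $a^2$ to $a^3$ and $\gamma$ to $0$. In both cases $E^3_{4,2}$ is generated by the class of a fiber $S^4\subset Y_d$. This class is a permanent cycle in the spectral sequence for $S^4$, since $\pi_5^s=0$. Therefore $x$ comes from $\Omega(S^4)$.

By surgery, an element of $\Omega(S^4)$ is represented by a $2$--connected manifold. The complement of a disk in such a manifold is homotopy equivalent to a wedge of $3$--spheres, so the map to $S^4$ is null-homotopic on it. After connected sum with a suitable map $S^6\to S^4$, the map is null-homotopic on the whole manifold, which then represents a framed element.
\end{proof}

Framed elements are detected by a Kervaire invariant.

\begin{lemma}\label{kervaire}
For every $Y$ there is a homomorphism $\kappa\colon\Omega(Y)\to\ZZ/2$ with the following properties.
\begin{enumerate}[(a)]
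\item It vanishes on manifolds with $H^3(M;\ZZ/2)=0$.
\item It is nonzero on the generator of $\Omega_6^{\fr}$.
\item If $TM\oplus f^*\nu_E$ is stably trivial, then $\kappa[M,f]=0$ for some stable framing.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Brown's construction \cite[\S1]{Brown}. Put $K=K(\ZZ/2,3)$. The group $\pi_6^s(K)=\ZZ/2$ is generated by the generator of $\pi_3^s$ on the bottom cell. Since $\nu_E$ is oriented of rank three, the conjugate $\Sq^4+\Sq^3\Sq^1$ of $\Sq^4$ annihilates the Thom class. Brown shows that under this condition $\pi_6^s(K)\to\pi_6(T\wedge K)$ is injective, so there is a homomorphism $h\colon\pi_6(T\wedge K)\to\ZZ/4$ which is nonzero on $\pi_6^s(K)$. A class $u\in H^3(M;\ZZ/2)$ defines $[M,f,u]\in\pi_6(T\wedge K)$, and Brown shows that $u\mapsto h[M,f,u]$ is a quadratic refinement of the cup product whose Arf invariant is a bordism homomorphism. As $u^2=0$ on an oriented $6$--manifold, the refinement has values in $2\ZZ/4\ZZ$. We regard it as a quadratic form $\varphi$ with values in $\ZZ/2$, and let $\kappa$ be its Arf invariant. Then (a) is clear.

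Let $t\in H^3(M;\ZZ)$. Since $Spin\to K(\ZZ,3)$ is $7$--connected, $t$ is the class of a map $g\colon M\to Spin$. We claim that twisting the framing by $g$ replaces $\varphi$ by
\begin{equation}\label{twist}
u\longmapsto\varphi(u)+\int_Mtu .
\end{equation}
Indeed, the framing gives a fundamental class in the stable homotopy of the Thom spectrum of $f^*\nu_E$. Twisting caps this class with the stable cohomotopy unit $Jg$. Now $Jg-1$ vanishes on the $2$--skeleton of $M$, and its leading term is $t$ times a generator of $\pi_3^s$. By duality, the difference of the two fundamental classes comes from the $3$--skeleton, with leading term the Poincar\'e dual of $t$ times that generator. Its image in $\pi_6(T\wedge K)$ therefore comes from the bottom cell $S^3$, and equals $\int_M tu$ times the generator of $\pi_6^s(K)$. This proves the claim.

The Arf invariant of \eqref{twist} differs from that of $\varphi$ by $\varphi(t)$. Hence $\kappa$ takes both values on the framings of $S^3\times S^3$, which gives (b).

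For (c), let $I\subset H^3(M;\ZZ/2)$ be the image of $H^3(M;\ZZ)$. If $\varphi(t)=1$ for some $t\in I$, then $\kappa$ takes both values. Otherwise $\varphi$ vanishes on $I$. The annihilator of $I$ under the cup product is $\mathrm{Ext}(H_2(M),\ZZ/2)$, which is contained in $I$. So $I$ contains a Lagrangian subspace, and the Arf invariant of $\varphi$ is zero.
\end{proof}

For $x=[M,f]\in\Omega(Y_d)$ put $k(x)=\int_Ma^3$. We call $x$ \textit{balanced} if
\[
2\int_Ma\gamma=d\cdot k(x).
\]
Since $p_1(M)=4d\gamma-d^2a^2$ rationally, this is the same as $\hat A(M,da)=0$. The $\hat A$ genus of a neighboring characteristic class now restricts $k(x)$.

\begin{lemma}\label{integrality}
Let $x\in\Omega(Y_d)$ be balanced. If $3\mid d$, then $3\mid k(x)$. If $d$ is odd or $4\mid d$, then $2\mid k(x)$.
\end{lemma}
\begin{proof}
We have $w_2(M)\equiv da$ and $\int_Mp_1a=d^2k(x)$. By the integrality theorem of Atiyah and Hirzebruch \cite{AH}, the number \eqref{ahat} is an integer for every integral lift of $w_2(M)$. Thus
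\[
\hat A\big(M,(d+2)a\big)=\frac{(d+2)^3-d^2(d+2)}{48}\,k(x)=\frac{(d+1)(d+2)}{12}\,k(x)
\]
is an integer. This settles the cases $3\mid d$ and $4\mid d$. For odd $d$, note that $d\cdot k(x)$ is even because $x$ is balanced.
\end{proof}

Next we construct embedded manifolds which attain these bounds. We need the following theorem \cite{BH}; see also \cite[Theorem 1.1]{CS}.

\begin{theorem}[Bo\'echat--Haefliger]\label{BHthm}
Let $N$ be a closed simply connected oriented smooth $4$--manifold. Let $u\in H^2(N)$ reduce to $w_2(N)$ and have square equal to the signature of $N$. Then $N$ embeds in $S^7$ with Bo\'echat--Haefliger class $\pm u$.
\end{theorem}

In \cite{CS} the class is defined as the image of $\omega_W^2$ under the duality isomorphism $H^4(W)\cong H^2(N)$. By \eqref{relation} this agrees with our definition up to sign.

\begin{lemma}\label{product}
If $d$ is odd or $4\mid d$, then there are a closed simply connected $4$--manifold $N$ and an embedding $S^2\times N\subset S^9$ with Bo\'echat--Haefliger class $da$, where $\int a^3=6$.
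\end{lemma}
\begin{proof}
If $4\mid d$, let $N$ be the connected sum of $d^2/8$ copies of a $K3$ surface, oriented to have signature $2d^2$. Choose $a_N\in H^2(N)$ of square $2$. If $d$ is odd, write $d^2=1+8t$ and let
\[
N=(d^2+t)\,\CC\PP^2\ \#\ t\,\overline{\CC\PP}{}^2,\qquad a_N=(1,\dots,1;3,\dots,3).
\]
Then $N$ has signature $d^2$, and $a_N$ has square $1$. In both cases Theorem \ref{BHthm} applies to $u=da_N$. After changing the sign of $a_N$ if necessary, we get $N\subset S^7$ with class $da_N$. Let $C$ be its complement, with generator $\omega_C\in H^2(C)$.

Consider $S^2\times N\subset S^2\times S^7$, and let $s$ be the generator of $H^2(S^2)$. For $j\in\ZZ$ choose a smooth map $S^2\to\operatorname{int}C$ on which $\omega_C$ has degree $-j$. Its graph is disjoint from $S^2\times N$, and is isotopic in $S^2\times S^7$ to $S^2\times\mathrm{pt}$. So a surgery on the graph produces $S^9$, with $S^2\times N$ embedded in it. The class $\omega_C+js$ on $S^2\times C$ vanishes on the graph, hence extends over the new complement. It has degree one on the normal spheres. The Bo\'echat--Haefliger class is therefore $da_N+2js$.

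Take $j=d/2$ if $4\mid d$, and $j=d$ if $d$ is odd. Then $a=a_N+s$ or $a=a_N+2s$ respectively, and $\int a^3=6$.
\end{proof}

\begin{lemma}\label{generator}
Let $p$ be a prime and $d=p^i$ with $i\ge0$. There is a balanced $G\in\Omega(Y_d)$ with $\Phi_d(G)=0$ and $\kappa(G)=0$, such that $k(G)$ divides $k(x)$ in $\ZZ_{(p)}$ for every balanced $x$.
\end{lemma}
\begin{proof}
Suppose $M\subset S^9$ is simply connected, has free cohomology concentrated in even degrees, and has Bo\'echat--Haefliger class $da$. Let $E$ be as in Lemma \ref{necessity}, and write $c_2(E)=d\gamma$. The Wu formula gives $\Sq^2\gamma=w_2\gamma=da\gamma$, so $E\cong f^*E_d$ for some $f$ as in Lemma \ref{classify}. With the stable framing inherited from $S^9$ we get an element $G\in\Omega(Y_d)$. It is balanced by Lemma \ref{necessity}, and $\kappa(G)=0$ by Lemma \ref{kervaire}(a). By Lemma \ref{necessity} again, $\omega_W$ lifts to $B_d$. This lift restricts to the given one on $P(E)$, because $H^3(P(E);\ZZ/d)=0$. So $W$ is a null-bordism, and $\Phi_d(G)=0$.

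It remains to choose $M$. The manifold $\CC\PP^3=SO(5)/U(2)$ embeds in $S^9$ as an adjoint orbit in $\mathfrak{so}(5)=\RR^{10}$. Write its Bo\'echat--Haefliger class as $t$ times a generator. Lemmas \ref{necessity} and \ref{bundle} give $t^3=4t$, and they exclude $t=0$ because $p_1\ne0$. So $t=\pm2$. For $d=2$ this example has $k(G)=\pm1$. For $d=1$ it has $k(G)=\pm8$, which suffices if $p$ is odd.

In the remaining cases take the example of Lemma \ref{product}, which has $k(G)=6$. If $p\ge5$, this is a unit. If $p=3$, then $3\mid d$; if $p=2$, then $d=1$ or $4\mid d$. In these cases Lemma \ref{integrality} gives the required divisibility.
\end{proof}

\begin{corollary}\label{local}
Let $d=p^i$ with $i\ge0$, and let $x\in\Omega(Y_d)$ be balanced. If $p$ is odd, then $\Phi_d(x)=0$ in $\Omega^{\fr}_8(B_d)\otimes\ZZ_{(p)}$. If $p=2$ and $\kappa(x)=0$, then $\Phi_d(x)\in\{0,\theta_d\}$ in $\Omega^{\fr}_8(B_d)\otimes\ZZ_{(2)}$.
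\end{corollary}
\begin{proof}
By Lemma \ref{generator} there are integers $r$ and $s$, with $r$ prime to $p$, such that $k(rx-sG)=0$. As $rx-sG$ is balanced, its number $\int a\gamma$ vanishes too. By Lemma \ref{kernel},
\[
rx-sG=y+z
\]
with $y$ spherical and $z$ framed. Hence $r\Phi_d(x)=\Phi_d(y)+\Phi_d(z)$ is killed by $2$, which proves the first assertion. If $\kappa(x)=0$, then $\kappa(z)=0$ by Lemma \ref{kervaire}(a), and so $z=0$ by Lemma \ref{kervaire}(b). Then $r\Phi_d(x)\in\{0,\theta_d\}$. The second assertion follows because $r$ is odd and $2\theta_d=0$.
\end{proof}

\section{Proof of main theorems}\label{sec4}
We now assemble the local statements.

\realization*

\begin{proof}
Put $d=d(\alpha)$. If $\alpha$ is the class of an embedding, then Lemma \ref{necessity} gives (i) and $c_2(E)\in dH^4(M)$. By Lemma \ref{bundle} we have $q(M,\alpha)=2c_2(E)$, so (ii) holds.

Conversely, assume (i) and (ii). Suppose first that $\alpha=0$. Then $M$ is spin with $q(TM)=0$, so it is stably parallelizable. By Lemma \ref{kervaire}, applied with $Y$ a point, some framing of $M$ bounds a framed manifold $V$. Take $E$ trivial. Then $P(E)=M\times S^2$ bounds $V\times S^2$, which maps to $B_0$ through $S^2$. Proposition \ref{surgery} gives the embedding.

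Now let $d\ge1$. Write $\alpha=da$ and $q(M,\alpha)=2d\gamma$. By the Wu formula $\Sq^2\gamma=da\gamma$, so Lemma \ref{classify} gives a map $f\colon M\to Y_d$ inducing $a$ and $\gamma$. By Lemma \ref{bundle} the bundle $TM\oplus f^*\nu_{E_d}$ is stably trivial. Each stable framing defines an element $x\in\Omega(Y_d)$, which is balanced by (i).

For a prime $p$ write $d=d_pm$, where $d_p$ is a power of $p$ and $m$ is prime to $p$. On $Y_d$ we have $\Sq^2(m\gamma)=d_p(ma)(m\gamma)$. Lemma \ref{classify} thus gives a map $Y_d\to Y_{d_p}$ which pulls $a$, $\gamma$ and $E_{d_p}$ back to $ma$, $m\gamma$ and $E_d$. Let $x_p\in\Omega(Y_{d_p})$ be the image of $x$; it is again balanced. The natural map $B_d\to B_{d_p}$ has homotopy fiber $K(\ZZ/m,3)$, so it induces an isomorphism
\[
\Omega^{\fr}_8(B_d)\otimes\ZZ_{(p)}\cong\Omega^{\fr}_8(B_{d_p})\otimes\ZZ_{(p)}.
\]
By the uniqueness of lifts on $P(E_d)$, this isomorphism sends $\Phi_d(x)$ to $\Phi_{d_p}(x_p)$ and $\theta_d$ to $\theta_{d_p}$.

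Use Lemma \ref{kervaire}(c) to choose the framing so that $\kappa(x_2)=0$. By Corollary \ref{local}, the element $\Phi_d(x)$ vanishes at every odd prime, and equals $0$ or $\theta_d$ at the prime $2$. Since $2\theta_d=0$, it follows that $\Phi_d(x)\in\{0,\theta_d\}$ in $\Omega_8^{\fr}(B_d)$.

If $\Phi_d(x)=\theta_d$, take the connected sum of $f$ with the inclusion $S^6\subset Y_d$. This changes neither $M$ nor $c_1(f^*E_d)=\alpha$, and it adds $\theta_d$ to $\Phi_d(x)$. We may therefore assume $[P(f^*E_d)]=\Phi_d(x)=0$. Proposition \ref{surgery} now embeds $M$ in $S^9$ with Bo\'echat--Haefliger class $\alpha$.
\end{proof}

\criterion*

\begin{proof}
The manifold $M$ is orientable because $H_1(M;\ZZ)=0$, and it embeds in $\RR^9$ if and only if it embeds in $S^9$. Every such embedding has a Bo\'echat--Haefliger class, which is characteristic. So the statement follows from Theorem \ref{realization}.
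\end{proof}

\end{document}
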